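\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathsf W}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{Casimir Stress Around Finite Dissipative Bodies: Exponential Relaxation for General Shapes, Correlated and Squeezed States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-equilibrium Casimir forces are computed in a steady state that is either postulated or obtained as a long-time limit with no control of the error. We prove that this state is reached exponentially fast. The system is the quantum electromagnetic field in $3+1$ dimensions, coupled to finite absorbing bodies: dielectrics of any shape and conductors with Lipschitz boundary. The initial state may be non-Gaussian, non-stationary, and entangled between field, material and baths. At late times the renormalized energy-momentum tensor outside the bodies is finite. Up to an error $O(e^{-\kappa t})$, it equals the zero-temperature Lifshitz term plus a normally ordered contribution of the incoming radiation and the baths. Neither a cutoff on the field nor a time average is used. The rate $\kappa$ has an explicit lower bound that does not depend on the state, so it stays positive at zero temperature. For a large Ohmic conductor of size $R$, plasma frequency $\Omega$ and damping $\gamma$, the bound is of order $\gamma/(\Omega R)^2$, and a sphere shows that this order is optimal. As applications, we show that continuum-single-mode squeezing becomes locally indistinguishable from chaotic light, and we find the exact range of late-time forces produced by all states with a given flat photon spectrum.
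\end{abstract}

\maketitle

\section{Introduction}

Lifshitz's theory \cite{Lifshitz} obtains the Casimir force between real materials from fluctuating currents in a stationary state. Its extensions to bodies at different temperatures \cite{Antezza,Messina,Bimonte} also start from stationarity. A dynamical theory has to explain whether that state is reached, from which initial conditions, and how long it takes.

These questions have been studied in models of the Huttner-Barnett type \cite{HB}, where each volume element of the material is an oscillator coupled to a bath. Behunin and Hu \cite{Behunin} considered an atom near a dielectric, and Lombardo \emph{et al.} \cite{Lombardo} considered two half-spaces. The work closest to ours is by Rubio L\'opez \cite{Rubio}, who solved the Heisenberg equations for a scalar field in $1+1$ dimensions with an uncorrelated initial state. He found that the late-time energy-momentum tensor has one contribution from the baths and one from the initial state of the field, and he computed the time-averaged force for squeezed states. The limit is identified there by keeping the poles on the imaginary axis. This gives no rate, and it does not control the sum of the discarded terms over infinitely many modes. The three-dimensional electromagnetic problem was left open.

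Since then the \emph{stationary} theory of finite bodies in three dimensions has been completed. Dorier \emph{et al.} \cite{Dorier} diagonalized the Hamiltonian with M{\o}ller operators and found the same two contributions. Ciattoni derived the resulting modified Langevin noise formalism canonically \cite{Ciattoni1}, and obtained the time-averaged stress for arbitrary illumination of a thermal body \cite{Ciattoni2}. Wave operators describe linear fields in the limit $t\to\infty$. They give no rate, and they do not by themselves control the stress tensor, which is a renormalized product of fields at one point. The quantitative results we know of concern other settings: classical Debye media \cite{Dean}, one atom in a squeezed field \cite{Hsiang}, classical energy decay in unbounded Lorentz media \cite{Cassier}, and resonances of transparent balls \cite{Waters}.

In this work we solve the initial value problem quantitatively for the electromagnetic field and finite bodies. The limiting expressions agree with those of Refs.~\cite{Rubio,Dorier,Ciattoni2}, and we do not claim them as new. To our knowledge, the following results are new.
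\begin{enumerate}
\item The field operator and the renormalized energy-momentum tensor approach their asymptotic forms exponentially, for general geometries and correlated initial states (Theorems \ref{T1} and \ref{T2}).
\item The rate has an explicit lower bound (Proposition \ref{P1}), whose dependence on the size of a conductor is optimal (Proposition \ref{P2}).
\item The late-time force has an exactly known range over all states with a given flat spectrum. This range is larger for quantum states than for classical ones (Theorem \ref{T3}).
\end{enumerate}
Deducing local decay from Huygens' principle and a resonance-free strip is a classical strategy \cite{Lax}. The work here consists in finding the strip for rough dispersive bodies, and in carrying the decay through the coincidence limit of the quantum correlations.

Section \ref{S2} introduces the model. Sections \ref{S3} and \ref{S4} give the long-time limits of the field and of the energy-momentum tensor. Section \ref{S5} tests the rate on a sphere, Section \ref{S6} treats thermal and squeezed states, and Section \ref{S7} concludes. The longer proofs are in the appendices. We use rationalized units with $\hbar=c=k_B=1$, and a tilde denotes the Laplace transform.

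\section{Lagrangian and Equations of Motion}\label{S2}

The material contains finitely many species of oscillators. Species $a$ fills a bounded measurable set $V_a\subset\mathbb R^3$. These sets may overlap, and their union $V$ has diameter $R$. The displacements form a vector $q$ of $\mathcal K=\bigoplus_aL^2(V_a;\mathbb C^3)$, and the polarization is
\begin{equation}
\iota q=\sum_a\omega_{{\rm Pl},a}(y)\,q_a(y),\qquad \|\iota\|^2\le\Omega^2\equiv\operatorname*{ess\,sup}_y\sum_a\omega_{{\rm Pl},a}^2(y)<\infty .
\end{equation}
The squared resonance frequencies $\omega_{0,a}^2(y)\ge0$ and the damping kernels $\Gamma_a(y,t)$ are bounded, real symmetric $3\times3$ matrices, measurable in $y$. They act on $\mathcal K$ as multiplication operators $\omega_0^2$ and $\Gamma(t)$. Inhomogeneous and anisotropic media are therefore included.

Let $k=\sqrt{-\nabla^2}$, and let $P_T$ and $P_L$ be the transverse and longitudinal projectors. In Coulomb gauge, the electromagnetic version of the model of Ref.~\cite{Rubio} is
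\begin{equation}\label{Lag}
L=\tfrac12\|\dot A\|^2-\tfrac12\|\nabla\times A\|^2+\tfrac12\|\dot q\|^2-\tfrac12\langle q,\W q\rangle+\langle A,\iota\dot q\rangle
+\tfrac12\int_0^\infty\! d\nu\left(\|\dot X_\nu\|^2-\nu^2\|X_\nu-\nu^{-2}\lambda_\nu q\|^2\right),
\end{equation}
where
\begin{equation}
\W=\omega_0^2+\iota^*P_L\iota,\qquad \lambda_\nu=\nu\sqrt{2\gamma(\nu)/\pi},\qquad \gamma(\nu)=\int_0^\infty\Gamma(t)\cos\nu t\,dt .
\end{equation}
We make two assumptions on the material.

\medskip\noindent\textbf{(H1) Absorption.} There is $\Lambda>0$ with $\|\partial_t^n\Gamma(t)\|\le C_ne^{-\Lambda t}$ for all $n$ and $t\ge0$. On each bounded real interval, $\gamma(\nu)$ is bounded below by a positive constant.

\smallskip\noindent\textbf{(H2) Static gap.} The spectrum of $\W$ lies in $\{0\}\cup[w,\infty)$ for some $w>0$.

\medskip
The Ohmic bath $\Gamma=\gamma\Lambda e^{-\Lambda t}$ satisfies (H1). For insulators of any shape, (H2) holds with $w=\inf\omega_0^2>0$. It also holds if we add a species of free carriers ($\omega_0=0$, with $\omega_{\rm Pl}$ bounded below) on finitely many Lipschitz domains with disjoint closures; see Appendix \ref{AppA}.

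The interactions start at $t=0$. Let $A_0$, $E_0=-\dot A_0$ and $B_0$ be the free fields built from the initial photon operators $a_\ell$, where $\ell$ labels wave vector and polarization. The free force of the baths is
\begin{equation}
\xi(t)=\int_0^\infty d\nu\,\sqrt{\nu\gamma(\nu)/\pi}\;b_\nu e^{-i\nu t}+{\rm h.c.}
\end{equation}
Both $A_0$ and $\xi$ are defined for all real $t$. The superscripts $(+)$ and $(-)$ denote annihilation and creation parts. The initial state $\rho$ is a regular state of the canonical operators $a$, $b$, $q(0)$, $p(0)$, and we write $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$. We only ask that it have finite intensities.

\medskip\noindent\textbf{(H3) Finite intensity.} For all $h\in\mathcal K$, $t\in\mathbb R$ and $n\ge0$,
\begin{equation}
\|\langle h,q(0)\rangle\|_\rho+\|\langle h,p(0)\rangle\|_\rho\le C\|h\|,\qquad
\|\langle h,\partial_t^n\xi^{(+)}(t)\rangle\|_\rho\le C_n\|h\| .
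\end{equation}
Moreover, $A_0^{(+)}(y,t)$ and each of its space-time derivatives are bounded in $\|\cdot\|_\rho$, uniformly for $t\in\mathbb R$ and for $y$ in any bounded set.

\medskip
This covers the vacuum, baths with any bounded temperature profile, thermal radiation, monochromatic beams, and squeezed or number states of finite bandwidth and intensity. The state need not factorize.

Eliminating the baths and the transverse field (Appendix \ref{AppA}) gives a Langevin equation \cite{Ford},
\begin{equation}\label{Langevin}
\ddot q+\K*\dot q+\W q=\xi+\iota^*E_0-\Gamma(t)q(0),\qquad \K=\Gamma+\D,\qquad \D(t)=\iota^*P_T\cos(kt)\,\iota .
\end{equation}
Here $*$ is convolution in time, and kernels defined for $t\ge0$ are extended by zero. The operator $\D(t)$ is self-adjoint and satisfies
\begin{equation}\label{Huygens}
\|\D(t)\|\le\Omega^2,\qquad \D(t)=0\ \text{ for }t>R,\qquad \widetilde\D(0)=0 .
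\end{equation}
The middle property is Huygens' principle: radiation reaction has a finite memory.

\section{Long-Time Limit of the Field Operator}\label{S3}

\subsection{Relaxation Rate of the Material}

Let $\G(t)$ solve $\ddot\G+\K*\dot\G+\W\G=0$ with $\G(0)=0$ and $\dot\G(0)=1$. Then
\begin{equation}
\widetilde\G(s)=\frac{\M(s)^{-1}}{s},\qquad \M(s)=s+\widetilde\K(s)+\frac{\W}{s}.
\end{equation}
Set $\kappa_0=\min\{1/R,\Lambda/2\}$ and
\begin{equation}
m=2\Omega^2R+\int_0^\infty e^{\kappa_0t}\|\Gamma(t)\|\,dt,\qquad
\mu=\Omega^2R^2+\int_0^\infty te^{\kappa_0t}\|\Gamma(t)\|\,dt,\qquad \omega_1=m+\|\W\|^{1/2}.
\end{equation}
Let $\gamma_+=\|\gamma(0)\|$, and let $\gamma_->0$ be the largest number with $\gamma(\nu)\ge\gamma_-$ for $|\nu|\le\omega_1$. The rate in all our results is
\begin{equation}\label{rate}
\kappa_*=\min\left\{\kappa_0,\ \frac{\gamma_-}{2(1+\mu)},\ \frac{w}{2\gamma_+}\right\}.
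\end{equation}
For an Ohmic bath with constant $\gamma$, this tends to $\min\{1/R,\ \gamma/[2(1+\Omega^2R^2)],\ w/2\gamma\}$ as $\Lambda\to\infty$. For insulators the geometry enters only through $R$.

\begin{proposition}\label{P1}
Under (H1) and (H2), $\M(s)^{-1}$ extends analytically to $\re s>-\kappa_*$. Let $\Pi$ project on $\ker\W$, and put $\G_\infty=\Pi(\Pi\gamma(0)\Pi)^{-1}\Pi$. For $0<\kappa<\kappa_*$ and every $n$, the function $\G(t)-\G_\infty$ is $C^n$ for $t>nR$, and its derivatives of orders $0,\dots,n$ are $O(e^{-\kappa t})$ in operator norm.
\end{proposition}

The proof is in Appendix \ref{AppB}. The constant $\G_\infty$ describes displacements of free carriers along closed loops. They accumulate no charge and produce no static field.

\subsection{Asymptotic and Transient Contributions}

Let $U$ be the closure of a bounded open set, at distance $d>0$ from $V$, and let $r_+=\sup\{|x-y|:x\in U,\,y\in V\}$. Write $F=(E,B)$, with components $F_\alpha$. For $x\in U$ and $t>r_+$,
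\begin{equation}\label{Hertz}
F(x,t)=F_0(x,t)+(\LL_x*q)(t),\qquad
(\LL_x*q)(t)\equiv\big(\nabla\times\nabla\times,\ \partial_t\nabla\times\big)\int_V d^3y\,\frac{(\iota q)(y,t-|x-y|)}{4\pi|x-y|}.
\end{equation}
The response at $x$ to a force on the oscillators is $\R_x=\LL_x*\G$. We define the asymptotic field by letting the free forces act from the infinite past:
\begin{equation}\label{Finf}
F^\infty(x,t)=F_0(x,t)+\int_{-\infty}^{\infty}du\;\R_x(u)\,\big[\xi(t-u)+\iota^*E_0(t-u)\big].
\end{equation}
It is the sum of the scattered photon field and the field emitted by the baths. It does not contain $q(0)$ or $p(0)$.

\begin{theorem}\label{T1}
Assume (H1)--(H3) and let $0<\kappa<\kappa_*$. There are constants $t_1$ and $C$ such that
\begin{equation}
\|F_\alpha(x,t)-F^\infty_\alpha(x,t)\|_\rho\le Ce^{-\kappa t},\qquad x\in U,\quad t\ge t_1 .
\end{equation}
The time $t_1$ does not depend on the state, and $C$ depends on it only through the constants in (H3).
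\end{theorem}

The proof is in Appendix \ref{AppC}. Each of the two fields has infinite variance at a point. Their difference has a finite one because the singularities created at $t=0$ leave the region in a finite time.

\section{Long-Time Limit of the Energy-Momentum Tensor}\label{S4}

We renormalize by point splitting. Define the distribution
\begin{equation}
\mathcal C_{\alpha\beta}(x,x';t)=\tfrac12\langle\{F_\alpha(x,t),F_\beta(x',t)\}\rangle-\tfrac12\langle\{F_{0\alpha}(x,t),F_{0\beta}(x',t)\}\rangle_{\rm vac}.
\end{equation}
Each component $T_{\mu\nu}$ is a real quadratic form in $F$, and $\langle T_{\mu\nu}\rangle_{\rm ren}$ is the same form evaluated on $\mathcal C(x,x;t)$. The zero-temperature Lifshitz term is
\begin{equation}\label{Cas}
\mathcal C^{\rm Cas}_{\alpha\beta}(x,x')=\frac{\epsilon_{\alpha\beta}}{\pi}\int_0^\infty ds\;\widetilde\LL_{x\alpha}(s)\,\widetilde\G(s)\,\widetilde\LL_{x'\beta}(s)^{T},
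\end{equation}
where $\epsilon_{\alpha\beta}$ is $1$ for two electric components, $-1$ for two magnetic ones, and $0$ otherwise. We call $T^{\rm Cas}_{\mu\nu}$ the corresponding tensor.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, and with the same dependence of the constants, the following hold for $t\ge t_1$.

(a) $\mathcal C(x,x';t)$ is a continuous function on $U\times U$. Uniformly for $x\in U$,
\begin{equation}\label{main}
\langle T_{\mu\nu}(x,t)\rangle_{\rm ren}=T^{\rm Cas}_{\mu\nu}(x)+\langle:\!T^\infty_{\mu\nu}(x,t)\!:\rangle+O(e^{-\kappa t}).
\end{equation}
Here $T^\infty$ is built from $F^\infty$, and the normal ordering refers to $a$ and $b$.

(b) Let $Y(t)=\int\phi^\alpha(x)F_\alpha(x,t)\,d^3x$, with $\phi$ real, smooth and supported in $U$, and define $Y^\infty$ in the same way from $F^\infty$. Then $|\langle e^{iY(t)}\rangle-\langle e^{iY^\infty(t)}\rangle|\le C_\phi e^{-\kappa t}$.
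\end{theorem}

The proof is in Appendix \ref{AppD}. Part (a) covers forces, torques and heat currents. Part (b) extends the approximation to the whole local statistics of the field.

Vacuum correlations decay only algebraically in time, so one might expect a power-law transient at zero temperature. Equation (\ref{main}) excludes this. Any relaxation slower than exponential must come from the time dependence of the incoming radiation or of the bath forces.

If the field and the baths are initially uncorrelated and the baths have zero mean, $\langle:\!T^\infty\!:\rangle$ splits into a field term and a bath term, as in Refs.~\cite{Rubio,Ciattoni2}. For correlated states there is also an interference term, which Eq.~(\ref{main}) includes.

\section{Conducting Sphere: Optimality of the Rate}\label{S5}

Consider a Drude sphere of radius $b$, with $\omega_0=0$, $\omega_{\rm Pl}=\Omega$ and $\Gamma=\gamma\Lambda e^{-\Lambda t}$. Keep $b$ and $\gamma$ fixed, and let $\Omega\to\infty$ with $\Lambda/(\Omega^2b)\to\infty$. Since $w\propto\Omega^2$ and $R=2b$, Eq.~(\ref{rate}) gives $\kappa_*\sim\gamma/(8\Omega^2b^2)$.

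\begin{proposition}\label{P2}
In this regime there is a number $\kappa_1\sim\pi^2\gamma/(\Omega b)^2$ such that the estimate of Theorem \ref{T1} fails for $\kappa>\kappa_1$, and Eq.~(\ref{main}) fails for $\kappa>2\kappa_1$. If instead $\Gamma=0$, the mean magnetic field outside the sphere can retain the initial state of the oscillators forever.
\end{proposition}

The proof is in Appendix \ref{AppE}. The bound (\ref{rate}) thus has the right dependence on size and conductivity, and absorption cannot be dropped. The slow mode is an eddy current, of the kind whose role in the Casimir interaction was discussed in Ref.~\cite{Intravaia}. Its lifetime diverges when the Drude model approaches the plasma model.

\section{Casimir Force for Thermal and Squeezed States}\label{S6}

Let $\Sigma\subset U$ be a closed surface around one of the bodies. As in Ref.~\cite{Rubio}, the force is defined by the field's stress. Its component $\mathcal F(t)$ along a fixed direction is the flux of the renormalized Maxwell tensor through $\Sigma$. In a non-stationary state this flux includes the rate of change of the field momentum inside $\Sigma$, so it depends on the surface. Let $f[\cdot,\cdot]$ be the symmetric bilinear form for which the classical flux is $f[F,F]$.

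In this section the baths are locally thermal, with a bounded temperature profile, and uncorrelated with the field. They contribute a constant $\mathcal F_{\rm B}$. The photon part of $F^{\infty(+)}$ is $\int d\ell\,\Phi_\ell(x)e^{-i\omega_\ell t}a_\ell$, with
\begin{equation}
\Phi_\ell(x)=\Phi^0_\ell(x)+\widetilde\R_x(-i\omega_\ell)\,\iota^*e_\ell .
\end{equation}
Here $\Phi^0_\ell$ is the free plane wave and $e_\ell$ is its electric part. Theorem \ref{T2} gives
\begin{align}
\mathcal F(t)={}&\mathcal F_{\rm Cas}+\mathcal F_{\rm B}
+2\iint d\ell\,d\ell'\,f[\bar\Phi_\ell,\Phi_{\ell'}]\,e^{i(\omega_\ell-\omega_{\ell'})t}\langle a_\ell^\dagger a_{\ell'}\rangle\nonumber\\
&+2\re\iint d\ell\,d\ell'\,f[\Phi_\ell,\Phi_{\ell'}]\,e^{-i(\omega_\ell+\omega_{\ell'})t}\langle a_\ell a_{\ell'}\rangle+O(e^{-\kappa t}).\label{force}
\end{align}

\subsection{Thermal and Continuum Squeezed States}

For a thermal or any other stationary field state, the explicit terms of Eq.~(\ref{force}) are constant. The force then converges exponentially.

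For the continuum-single-mode squeezed vacuum of Ref.~\cite{Rubio},
\begin{equation}
\langle a^\dagger_\ell a_{\ell'}\rangle=\sinh^2r_\ell\;\delta(\ell-\ell'),\qquad
\langle a_\ell a_{\ell'}\rangle=-\tfrac12e^{i\varphi_\ell}\sinh 2r_\ell\;\delta(\ell-\ell').
\end{equation}
Take $r_\ell$ bounded and of bounded support. The last integral in Eq.~(\ref{force}) then has the form $\re\int d\omega\,g(\omega)e^{-2i\omega t}$ with $g$ integrable. It tends to zero by the Riemann-Lebesgue lemma, so the force converges without time averaging. The same mechanism was found for a single atom in Ref.~\cite{Hsiang}. If $r$ and $\varphi$ are constant on a band $0<\omega_-\le\omega\le\omega_+$ and $r=0$ elsewhere, $g$ is smooth on the band. Integration by parts gives
\begin{equation}
\mathcal F(t)-\mathcal F(\infty)=\re\frac{i}{2t}\Big[g(\omega_+)e^{-2i\omega_+t}-g(\omega_-)e^{-2i\omega_-t}\Big]+O(t^{-2}).
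\end{equation}

In this state $Y^\infty(t)$ is Gaussian, and the part of its variance containing $\langle aa\rangle$ vanishes by the same lemma. By Theorem \ref{T2}(b), the entire local state tends to the one produced by chaotic light with occupation numbers $\sinh^2r_\ell$. No nonclassical signature of this squeezing survives in the region $U$.

Two-mode squeezing behaves differently. If $\langle a_\ell a_{\ell'}\rangle$ is supported on $\omega_\ell+\omega_{\ell'}=2\Omega_0$ and $\langle a^\dagger_\ell a_{\ell'}\rangle$ is stationary, Eq.~(\ref{force}) shows that the force approaches $\bar{\mathcal F}+\re(c\,e^{-2i\Omega_0t})$ exponentially, with constants $\bar{\mathcal F}$ and $c$.

\subsection{Exact Tuning Range}

Time-averaged forces depend only on $\langle a^\dagger a\rangle$ \cite{Rubio,Ciattoni2}. We now determine how much freedom remains once this correlation is fixed. Related optimizations over incident fields and over quantum probe states appear in Refs.~\cite{Liu,Rachbauer}.

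Fix the initial state of the material. Let $\mathcal B$ be a bounded set of modes of positive measure, such as the band above, and consider all field states with
\begin{equation}\label{flat}
\langle a_\ell^\dagger a_{\ell'}\rangle=N\,1_{\mathcal B}(\ell)\,\delta(\ell-\ell').
\end{equation}
Put $\mathcal F_N=\mathcal F_{\rm Cas}+\mathcal F_{\rm B}+2N\int_{\mathcal B}f[\bar\Phi_\ell,\Phi_\ell]\,d\ell$. Let $\mathsf Q$ be the operator on $L^2(\mathcal B)$ with kernel $2f[\Phi_\ell,\Phi_{\ell'}]$. It is an integral over $\Sigma$ of uniformly bounded operators of rank at most six, so its trace norm $\|\mathsf Q\|_1$ is finite.

\begin{theorem}\label{T3}
For each $t\ge t_1$, up to an error $O(e^{-\kappa t})$ uniform in the state, the values of $\mathcal F(t)$ over the states (\ref{flat}) fill exactly the interval
\begin{equation}
|\mathcal F(t)-\mathcal F_N|\le\sqrt{N(N+1)}\,\|\mathsf Q\|_1 .
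\end{equation}
Every value is attained by a pure squeezed vacuum. Over mixtures of coherent states, the exact interval is $|\mathcal F(t)-\mathcal F_N|\le N\|\mathsf Q\|_1$.
\end{theorem}

\noindent\emph{Proof.} The field constants in (H3) depend only on $\langle a^\dagger a\rangle$, so the error in Eq.~(\ref{force}) is uniform. Modes outside $\mathcal B$ are empty and do not contribute to $\langle aa\rangle$.

The operator $\mathsf Q$ is compact and complex symmetric. It therefore has a Takagi expansion $\mathsf Q(\ell,\ell')=\sum_j\sigma_ju_j(\ell)u_j(\ell')$, where $\{u_j\}$ is an orthonormal basis, $\sigma_j\ge0$ and $\sum_j\sigma_j=\|\mathsf Q\|_1$ \cite{Garcia}. The operators $c_j=\int_{\mathcal B}u_j(\ell)e^{-i\omega_\ell t}a_\ell\,d\ell$ are canonical. Condition (\ref{flat}) becomes $\langle c_i^\dagger c_j\rangle=N\delta_{ij}$, and
\begin{equation}
\mathcal F(t)-\mathcal F_N=\re\sum_j\sigma_j\langle c_j^2\rangle+O(e^{-\kappa t}).
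\end{equation}
The Cauchy-Schwarz inequality gives $|\langle c_j^2\rangle|\le\|c_j^\dagger\|_\rho\|c_j\|_\rho=\sqrt{N(N+1)}$. For mixtures of coherent states, $|\langle c_j^2\rangle|\le\langle c_j^\dagger c_j\rangle=N$.

Conversely, put every $c_j$ in a squeezed vacuum with $\sinh^2r=N$ and a common phase. Then $\langle c_j^2\rangle=e^{i\vartheta}\sqrt{N(N+1)}$, with $\vartheta$ arbitrary. Independent equal mixtures of the coherent amplitudes $\pm\sqrt N e^{i\vartheta/2}$ give $\langle c_j^2\rangle=e^{i\vartheta}N$. Both states satisfy Eq.~(\ref{flat}), and varying $\vartheta$ fills the intervals. \hfill$\square$

\medskip
If $\mathsf Q\ne0$, the quantum range exceeds the classical one by the factor $\coth r$. For weak squeezing the range is of order $r$, while the shift $\mathcal F_N-\mathcal F_0$ seen by a time average is of order $r^2$. At a chosen late time, weak squeezing can therefore move the force to either side of its unsqueezed value.

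\section{Final Remarks}\label{S7}

We have shown that the asymptotic theory of non-equilibrium Casimir forces describes the exact dynamics around finite absorbing bodies up to an exponentially small error. The initial state of the polarization oscillators is forgotten, together with its correlations with the field and the baths. The rate depends on the material and the geometry, and not on the temperature or the state.

The results have limits. They concern linear, local, non-magnetic media that absorb at every nonzero frequency, and points at a positive distance from the bodies. The prefactors are not computed, and they depend on that distance and on the bath cutoff $\Lambda$. Infinite plates are not covered. Proposition \ref{P2} shows that no positive rate can hold uniformly in $\Omega R$ for conductors at fixed damping.

\appendix

\section{Deducing the Equations of Motion}\label{AppA}

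By (H1) and two integrations by parts, $\gamma(\nu)=O(\nu^{-2})$. Hence $\Gamma(t)=\frac2\pi\int_0^\infty\gamma(\nu)\cos\nu t\,d\nu$. Solving $\ddot X_\nu+\nu^2X_\nu=\lambda_\nu q$ and integrating by parts, the force of the baths is
\begin{equation}
\int_0^\infty d\nu\,\lambda_\nu(X_\nu-\nu^{-2}\lambda_\nu q)=\xi-\Gamma(t)q(0)-\Gamma*\dot q .
\end{equation}
The field equation $\ddot A+k^2A=P_T\iota\dot q$ gives
\begin{equation}\label{Asol}
A(t)=A_0(t)+\int_0^t\frac{\sin k(t-\tau)}{k}\,P_T\iota\dot q(\tau)\,d\tau .
\end{equation}
The force $-\iota^*\dot A$ is therefore $\iota^*E_0-\D*\dot q$, which proves Eq.~(\ref{Langevin}). With $\dot q(0)=p(0)-\iota^*A_0(0)$, its solution is
\begin{equation}\label{qsol}
q(t)=(\dot\G+\G*\D)(t)\,q(0)+\G(t)p(0)+\int_0^t d\tau\,\big[\G(t-\tau)\xi(\tau)-\dot\G(t-\tau)\,\iota^*A_0(\tau)\big].
\end{equation}

\emph{Huygens' principle.} We have $P_T\cos kt=\nabla\times\nabla\times k^{-2}\cos kt$. The kernel of $k^{-2}\cos kt$ is $\theta(r-|t|)/4\pi r$, with $r=|x-y|$, and it vanishes for $r<|t|$. Thus $\D(t)=0$ for $t>R$. Also $\widetilde\D(s)=s\,\iota^*P_T(s^2+k^2)^{-1}\iota$, and $\iota^*k^{-2}\iota$ is bounded because $V$ is bounded. Hence $\widetilde\D(0)=0$, and Eq.~(\ref{Huygens}) follows.

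\emph{The exterior field.} Inserting Eq.~(\ref{Asol}) in $E=-\dot A-P_L\iota q$ and integrating by parts,
\begin{equation}
E=E_0-\iota q(t)+P_T\cos(kt)\,\iota q(0)+\nabla\times\nabla\times\int_0^t\frac{\sin k(t-\tau)}{k}\,\iota q(\tau)\,d\tau .
\end{equation}
The second and third terms vanish on $U$ for $t>r_+$. Together with the curl of Eq.~(\ref{Asol}), this gives Eq.~(\ref{Hertz}).

\emph{The gap for conductors.} Write $q=(q_c,q_b)$, separating the free carriers, which fill $V_c$, from the bound species. Then
\begin{equation}
\langle q,\W q\rangle\ge c\|q_b\|^2+\|P_L\iota q\|^2,\qquad \ker\W=\{(q_c,0):P_L\omega_{\rm Pl}q_c=0\},
\end{equation}
with $c>0$. If $q\perp\ker\W$, then $q_c$ is a limit of fields $\omega_{\rm Pl}\nabla\psi|_{V_c}$ with $\psi$ smooth. By Poincar\'e's inequality, $q_c=\omega_{\rm Pl}\nabla\psi$ for some $\psi\in H^1(V_c)$ with zero mean on each component. On Lipschitz domains $\psi$ extends to $H^1(\mathbb R^3)$, with $\|\nabla\psi\|_{\mathbb R^3}\le C\|q_c\|$ \cite{Stein}. Therefore
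\begin{equation}
\|q_c\|^2=\langle\omega_{\rm Pl}q_c,\nabla\psi\rangle\le C\|q_c\|\,\|P_L\omega_{\rm Pl}q_c\|\le C\|q_c\|\,\big(\|P_L\iota q\|+\Omega\|q_b\|\big).
\end{equation}
It follows that $\|q\|^2\le C'\langle q,\W q\rangle$ on $(\ker\W)^\perp$, which is (H2).

\section{Relaxation Rate from Complex Analysis}\label{AppB}

We prove Proposition \ref{P1}. By Eq.~(\ref{Huygens}), $\int e^{\kappa_0t}\|\K\|\,dt\le m$ and $\int te^{\kappa_0t}\|\K\|\,dt\le\mu$. We use repeatedly that a bounded operator is invertible if its numerical range lies in a half-plane at positive distance from zero. There are five regions of $s$.

\emph{(i) $\re s>0$.} Both $\widetilde\Gamma$ and $\widetilde\D$ are superpositions of the functions $s/(s^2+\nu^2)$ with positive operator weights. Their real parts are nonnegative, so $\re\M\ge\re s>0$. By continuity we also get $\re\widetilde\K(i\omega)\ge\gamma(\omega)$.

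\emph{(ii) $\re s\ge-\kappa_0$ and $|s|>\omega_1$.} Here $\|\widetilde\K+\W/s\|\le\omega_1<|s|$. A Neumann series gives $\M^{-1}=s^{-1}+O(|s|^{-2})$ at infinity.

\emph{(iii) $s=-\kappa+i\omega$, with $0\le\kappa<\kappa_*$ and $0<|\omega|\le\omega_1$.} Let $v$ be a unit vector. The function $\langle v,\K(t)v\rangle$ is real. Using $e^{\kappa t}-1\le\kappa te^{\kappa t}$ and $|\sin\omega t|\le|\omega|t$, we obtain
\begin{equation}
\langle v,\widetilde\K(s)v\rangle=\alpha+i\omega\beta,\qquad \alpha\ge\gamma_--\kappa\mu,\qquad|\beta|\le\mu .
\end{equation}
With $\chi=\langle v,\W v\rangle/|s|^2$, the number $z=\langle v,\M v\rangle$ has $\re z=-\kappa+\alpha-\kappa\chi$ and $\im z=\omega(1+\beta-\chi)$. We eliminate $\chi$:
\begin{equation}
\re z-\frac{\kappa}{\omega}\im z=\alpha-2\kappa-\kappa\beta\ \ge\ \gamma_--2\kappa(1+\mu)>0 .
\end{equation}
Hence $\M(s)$ is invertible.

\emph{(iv) $s=-\kappa$, with $0<\kappa<\kappa_*$.} Now $\M$ is self-adjoint, and $\|\widetilde\K(-\kappa)-\gamma(0)\|\le\kappa\mu<\gamma_-/2$. Its diagonal blocks, on $\ker\W$ and on the complement, satisfy
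\begin{equation}
\Pi\M\Pi\ge\gamma_--\kappa(1+\mu)>0,\qquad \Pi^\perp\M\Pi^\perp\le\tfrac32\gamma_+-w/\kappa<0 .
\end{equation}
The real part of $(\Pi-\Pi^\perp)\M$ is $\Pi\M\Pi-\Pi^\perp\M\Pi^\perp$, which is strictly positive. So $\M$ is invertible.

\emph{(v) $s$ near $0$.} Let $\mathsf S=\Pi+s\Pi^\perp$. The operator $\mathsf S\M=\mathsf S(s+\widetilde\K)+\W$ is analytic at $s=0$. There it equals $\Pi\gamma(0)+\W$, which is block triangular with invertible diagonal blocks. Thus $\M^{-1}=(\mathsf S\M)^{-1}\mathsf S$ is analytic at $0$, with value $\G_\infty$.

This proves the analyticity. By (ii), both $\M^{-1}/s$ and $\M^{-1}-(s+\Lambda)^{-1}$ are $O(|s|^{-2})$. Shifting their inversion contours to $\re s=-\kappa$ gives
\begin{equation}
\G(t)-\G_\infty=O(e^{-\kappa t}),\qquad \dot\G(t)=O(e^{-\kappa t}).
\end{equation}

For higher derivatives we use $\W\G_\infty=0$ to write, for $t>R$,
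\begin{equation}
\ddot\G=-\W(\G-\G_\infty)-\Gamma*\dot\G-\int_0^R\D(\tau)\dot\G(t-\tau)\,d\tau .
\end{equation}
Suppose the claim holds up to order $n\ge1$ for $t>nR$. For $t>(n+1)R$, the last integral is then $C^{n-1}$, with derivatives $O(e^{-\kappa t})$. The same holds for $\Gamma*\dot\G$, because $\kappa<\Lambda$ and
\begin{equation}
\partial_t^j(\Gamma*\dot\G)=\sum_{i<j}\Gamma^{(i)}(0)\,\G^{(j-i)}+\Gamma^{(j)}*\dot\G .
\end{equation}
The claim follows at order $n+1$. \hfill$\square$

\section{Transient Contribution to the Field Operator}\label{AppC}

\subsection{Localized Kernels}

We work with vector- or operator-valued distributions in $t$. Call such a kernel \emph{compact} if it is a finite sum of derivatives of continuous functions with compact support. Call it \emph{localized} if, for every $n$, it is the sum of a compact kernel and a $C^n$ function whose derivatives of orders $0,\dots,n$ are $O(e^{-\kappa|t|})$. For kernels depending on $x\in U$, we require these functions to be jointly continuous, with uniform supports and bounds. We need three properties.

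(L1) Localized kernels remain localized under differentiation, convolution with a compact kernel, and convolution with $\Gamma(|t|)$. The first two are immediate. For the third, split $\Gamma(|t|)$ into a compact kernel and a smooth function with all derivatives $O(e^{-\Lambda|t|})$.

(L2) Their Fourier transforms are polynomially bounded.

(L3) Their positive- and negative-frequency parts are continuous and bounded for large $|t|$. Indeed, these parts are convolutions with multiples of $(t\mp i0)^{-1}$. The compact term gives a smooth function that is $O(1/t)$ away from its support. The other term, with $n=2$, has an integrable Fourier transform.

The kernel $\LL_x$ is compact. By Eq.~(\ref{Hertz}), it is a sum of terms $\partial_t^j\delta(t-|x-y|)$ with $j\le2$, whose coefficients are bounded in $y$ and smooth in $x$. The kernel $\D$ is compact too, since its primitive is Lipschitz in norm and vanishes for $t>R$. By Proposition \ref{P1}, $\G-\theta\G_\infty$ is localized.

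For $t>r_+$, $\LL_x*\theta$ equals $\widetilde\LL_x(0)$. This operator maps $q$ to the static field $(-P_L\iota q,0)$ at $x$, so it annihilates $\ker\W$. Hence $(\LL_x*\theta)\G_\infty$ is compact. We conclude that
\begin{equation}
\R_x=\LL_x*\G\qquad\text{and}\qquad \mathcal Q_x\equiv\dot\R_x+\R_x*\D
\end{equation}
are localized.

Smearing over $x$ with a smooth function makes $\LL_x$, and hence $\R_x$, smooth in $t$. So Eq.~(\ref{Finf}) defines smeared operators of finite variance. Identities involving $F$ or $F^\infty$ are understood in this sense first.

\subsection{Proof of Theorem \ref{T1}}

Let $\Delta=F-F^\infty$. Equations (\ref{Hertz}), (\ref{Finf}) and (\ref{qsol}) give, for large $t$,
\begin{equation}\label{Delta}
\Delta(x,t)=\mathcal Q_x(t)q(0)+\R_x(t)p(0)-\int_t^\infty du\,\big[\R_x(u)\xi(t-u)-\dot\R_x(u)\,\iota^*A_0(t-u)\big].
\end{equation}
Choose $t_1$ beyond the supports of the compact parts. All kernels in Eq.~(\ref{Delta}) are then continuous and exponentially decaying. The first two terms are $O(e^{-\kappa t})$ by (H3).

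For a Hermitian linear operator $O=O^{(+)}+O^{(-)}$,
\begin{equation}
\|O\|_\rho\le2\|O^{(+)}\|_\rho+[O^{(+)},O^{(-)}]^{1/2}.
\end{equation}
For $O=\int\langle h(u),\xi(t-u)\rangle\,du$, the first term is at most $C\int\|h\|\,du$ by (H3). The commutator is $\frac1\pi\int_0^\infty\nu\|\gamma(\nu)^{1/2}\hat h(\nu)\|^2d\nu$, where $\hat h$ is the Fourier transform. This is at most $C\int\|h\|^2du$, because $\nu\gamma(\nu)$ is bounded.

For $O=\langle h,\iota^*A_0(\tau)\rangle$, the first term is at most $C\|h\|$ by (H3). The commutator is $\frac12\|k^{-1/2}P_T\iota h\|^2$. This is at most $C\|h\|^2$, because the Fourier transform of $\iota h$ is bounded by $C\|h\|$ in both $L^2$ and $L^\infty$.

Applying these bounds to Eq.~(\ref{Delta}) gives $\|\Delta(x,t)\|_\rho\le Ce^{-\kappa t}$. They also show that $\Delta$ is continuous in $x$ in this norm. \hfill$\square$

\section{Coincidence Limit of the Correlations}\label{AppD}

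We prove Theorem \ref{T2}. Primed operators are evaluated at $x'$, and component indices are omitted. Substituting $F=F^\infty+\Delta$,
\begin{equation}\label{split}
\mathcal C=\re\big[\langle F^\infty F^{\infty\prime}\rangle_{\rm vac}-\langle F_0F_0'\rangle_{\rm vac}\big]
+\langle:\!F^\infty F^{\infty\prime}\!:\rangle
+\re\big[\langle\Delta F^{\infty\prime}\rangle+\langle\Delta'F^\infty\rangle+\langle\Delta\Delta'\rangle\big].
\end{equation}
Here ``vac'' is the vacuum of $a$ and $b$. We treat the three groups in turn.

\subsection{Vacuum Term}

This step uses the usual fluctuation-dissipation identity \cite{Eckhardt,Ciattoni2}, which we derive in our notation. Let $\mathsf g=-P_L-s^2P_T(s^2+k^2)^{-1}$ and $\mathsf T=\iota\widetilde\G\iota^*$, evaluated at $s=-i\omega+0$ with $\omega>0$. On $U$, the electric part of $\widetilde\LL$ is $\mathsf g\iota$. The vacuum spectra of $E_0$ and $\xi$ are $\im\mathsf g/\pi$ and $\omega\gamma/\pi$.

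Since $\widetilde\G^{-1}=s^2+s\widetilde\Gamma+\omega_0^2-\iota^*\mathsf g\iota$, we have $\im\widetilde\G=\widetilde\G\,(\omega\gamma+\iota^*\im\mathsf g\,\iota)\,\widetilde\G^\dagger$. Therefore $\pi$ times the spectrum of $E^\infty$ is
\begin{equation}
(1+\mathsf g\mathsf T)\im\mathsf g\,(1+\mathsf g\mathsf T)^\dagger+\mathsf g\iota\widetilde\G\,\omega\gamma\,\widetilde\G^\dagger\iota^*\mathsf g^\dagger=\im\mathsf g+\im(\mathsf g\mathsf T\mathsf g).
\end{equation}
The term $\im\mathsf g$ cancels against the free vacuum. The remaining kernel is real, because $\mathsf g$ and $\mathsf T$ are complex symmetric. By Faraday's law, the magnetic spectrum follows by applying two curls and multiplying by $\omega^{-2}=-s^{-2}$. The mixed spectrum is imaginary and drops out.

For smeared fields, $\widetilde\LL\widetilde\G\widetilde\LL^T$ is analytic and rapidly decreasing in $\re s\ge0$. Rotating the frequency integral to real $s$ gives Eq.~(\ref{Cas}). On that axis $\|\widetilde\LL_x(s)\|\le C(1+s)^2e^{-sd}$, and $\widetilde\LL_x\widetilde\G=\widetilde\R_x$ is regular at $0$. Hence $\mathcal C^{\rm Cas}$ is continuous on $U\times U$.

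\subsection{Normally Ordered Term}

Write $Z=F^{\infty(+)}(x,t)$. Since $\R_x$ is localized, (H3) gives
\begin{equation}\label{Zbound}
\|\partial_t^nZ\|_\rho\le C_n\qquad\text{for all }n,
\end{equation}
uniformly in $t$ and $x$, with continuity in $x$. So $\langle Z^\dagger Z'\rangle$ is bounded and continuous.

For $\langle ZZ'\rangle$, use a smooth dyadic partition in frequency, $Z=\sum_{j\ge0}Z_j$. Equation (\ref{Zbound}) gives $\|Z_j\|_\rho\le C_n2^{-nj}$ for every $n$. By (L2), the commutators $[Z_j,Z_j^\dagger]$ grow at most polynomially in $2^j$. Thus $\|Z_j^\dagger\|_\rho\le C2^{pj}$ for some fixed $p$. The operators $Z_j$ and $Z'_l$ commute, so we may put the higher frequency on the right:
\begin{equation}
|\langle Z_jZ'_l\rangle|\le C_n\,2^{\,p\min(j,l)-n\max(j,l)}.
\end{equation}
For $n>p$ the double series converges uniformly. The normally ordered term is therefore bounded and continuous.

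\subsection{Transient Terms}

Theorem \ref{T1} gives $\langle\Delta\Delta'\rangle=O(e^{-2\kappa t})$. The Cauchy-Schwarz inequality cannot be applied directly to $\langle\Delta F^{\infty\prime}\rangle$, since $F^{\infty\prime}$ has infinite variance. We reorder instead:
\begin{equation}
\langle\Delta F^{\infty\prime}\rangle=\langle\Delta Z'\rangle+\langle Z'^\dagger\Delta\rangle+[\Delta,Z'^\dagger].
\end{equation}
The first two terms are $O(e^{-\kappa t})$ by Theorem \ref{T1} and Eq.~(\ref{Zbound}). The last is a number independent of the state, and $q(0)$ and $p(0)$ do not contribute to it.

To bound it, consider the full commutators
\begin{equation}
c_\xi(u)=[\xi(t-u),F^\infty(x',t)],\qquad c_A(u)=[\iota^*A_0(t-u),F^\infty(x',t)],
\end{equation}
which do not depend on $t$. The free commutators are $[\xi(t),\xi(0)]=i\partial_t\Gamma(|t|)$ and $[\iota^*A_0(t),\iota^*E_0(0)]=-i\D(|t|)$. Therefore
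\begin{equation}
c_\xi=-i\,\partial_u\big[\Gamma(|\cdot|)*\R_{x'}^T\big],\qquad c_A=c_0-i\,\D(|\cdot|)*\R_{x'}^T,
\end{equation}
where $c_0(u)=[\iota^*A_0(-u),F_0(x',0)]$. The kernel $c_0$ consists of spatial derivatives of $\theta(r-|u|)/4\pi r$ and $\delta(u\mp r)/4\pi r$, with $d\le r\le r_+$. It is compact. By (L1), $c_\xi$ and $c_A$ are localized.

Replacing $F^\infty$ by $Z'^\dagger$ in these commutators keeps one sign of the frequency. By (L3), the resulting functions are bounded and continuous for $u\ge t_1$, after increasing $t_1$ if necessary. Equation (\ref{Delta}) then gives
\begin{equation}\label{comm}
|[\Delta,Z'^\dagger]|\le C\int_t^\infty\big(\|\R_x(u)\|+\|\dot\R_x(u)\|\big)\,du\le C'e^{-\kappa t},
\end{equation}
with continuity in $x$ and $x'$. Every term of Eq.~(\ref{split}) is now continuous. Setting $x'=x$ proves part (a).

For part (b), let $\delta=Y-Y^\infty$. The Weyl relation is $e^{iY}=e^{iY^\infty}e^{i\delta}e^{[Y^\infty,\delta]/2}$, and it implies
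\begin{equation}
|\langle e^{iY}\rangle-\langle e^{iY^\infty}\rangle|\le\|\delta\|_\rho+\tfrac12|[Y^\infty,\delta]| .
\end{equation}
Both terms are $O(e^{-\kappa t})$, by Theorem \ref{T1} and by Eq.~(\ref{comm}) and its conjugate. \hfill$\square$

\section{Exact Solution for the Conducting Sphere}\label{AppE}

We prove Proposition \ref{P2}. Start from a state satisfying (H3) in which all mean values vanish, and displace $p(0)$ by $h(y)=\hat z\times y$. The Laplace transforms of the mean values obey
\begin{equation}
\nabla\times\nabla\times\widetilde E+s^2(\widetilde E+\Omega\widetilde q)=0,\qquad (s^2+s\widetilde\Gamma)\,\widetilde q=\Omega\widetilde E+h,
\end{equation}
where $\widetilde q=0$ outside the sphere and the second equation holds inside. The solution is $\widetilde E=e(r)\,\hat z\times\hat r$, with
\begin{equation}
e(r)=\alpha j_1(zr/b)-\beta r\quad(r<b),\qquad e(r)\propto\frac{(1+sr)e^{-sr}}{r^2}\quad(r>b),
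\end{equation}
\begin{equation}
z^2=-s^2b^2-\frac{s\,\Omega^2b^2}{s+\widetilde\Gamma(s)},\qquad \beta=\frac{\Omega}{s^2+s\widetilde\Gamma+\Omega^2}.
\end{equation}
Continuity of $e$ and of $\partial_r(re)$ at $r=b$ gives
\begin{equation}\label{sphere}
e(b)=\beta b\,\frac{3-\Xi(z)}{\Xi(z)+s^2b^2/(1+sb)},\qquad \Xi(z)=\frac{z^2\sin z}{\sin z-z\cos z}.
\end{equation}

Put $s=-\gamma\zeta^2/(\Omega b)^2$. In the regime of Section \ref{S5}, $sb\to0$ and $z\to\zeta$, uniformly for $\zeta$ near $\pi$. The function $\Xi$ changes sign at $\pi$. So the denominator in Eq.~(\ref{sphere}) vanishes at some $s=-\kappa_1$ with $\kappa_1\sim\pi^2\gamma/(\Omega b)^2$, and the numerator does not vanish there. The exterior field has a pole at this point, so $\langle E(x,t)\rangle$ is not $O(e^{-\kappa t})$ for any $\kappa>\kappa_1$.

Since $\langle F^\infty\rangle=0$, the estimate of Theorem \ref{T1} fails for such $\kappa$. The displaced and undisplaced states have the same $\langle:\!T^\infty\!:\rangle$, while their energy densities differ by $\frac12(\langle E\rangle^2+\langle B\rangle^2)$. Thus Eq.~(\ref{main}) cannot hold for both when $\kappa>2\kappa_1$.

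If $\Gamma=0$, then $z\to i\Omega b$ as $s\to0$. In this limit $\Xi\to\Omega^2b^2/(\Omega b\coth\Omega b-1)>3$, so $e(b)$ tends to a nonzero value. Outside the sphere, $\widetilde B=-\nabla\times\widetilde E/s$ has a pole at $s=0$. The mean magnetic field therefore does not tend to zero. \hfill$\square$

\end{document}
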